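\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\para}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\bigskip\noindent{\bf {\em Proof.}} }
\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative Absolutely Continuous Spectra]{$K$-Theory and the Kato--Rosenblum Theorem for Noncommuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kato--Rosenblum theorem for $n$-tuples of Hermitian operators which need not commute. The perturbations belong to a normed ideal with non-trivial Boyd indices, for instance a Lorentz $(p,1)$ ideal with $1<p<\infty$. If the quasicentral modulus is finite, the absolutely continuous part of an arbitrary tuple generates a hyperfinite semifinite von~Neumann algebra. When this algebra is finite for the tuple and for its perturbation, the generalized wave operators exist as strong limits, are complete and are all equal. The commutant of the absolutely continuous part then gives a canonical direct summand in $K_0$ of the commutant modulo the ideal. For the Lorentz $(d,1)$ ideal, $d>1$, the hypotheses hold in every representation of every algebra of growth $O(R^d)$. Such an algebra has a ``Lebesgue trace'', and its faithful essential representations are classified modulo the ideal by their multiplicity over this trace.
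\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Kato--Rosenblum theorem \cite{Ka} says that a trace-class perturbation does not change the unitary equivalence class of the absolutely continuous part of a Hermitian operator. Voiculescu \cite{V79}, \cite{V81} found the analogue for commuting $n$-tuples, with the Lorentz ideal $\cC_n^-$ in place of the trace-class. In \cite{V16} he used the wave operators to split off a group of multiplicity functions from $K_0$ of the commutant modulo this ideal. His theory rests on the quasicentral modulus $k_\cJ(\tau)$, which is defined for any tuple $\tau$ and any normed ideal $\cJ$ and which gives $\tau$ a $\cJ$-singular and a $\cJ$-absolutely continuous part. The invariance of the latter, however, has depended on commutativity. The general results of \cite{V81} allow a noncommutative algebra, but build the wave operators from unitaries in its centre, and later extensions such as \cite{LSSW} and \cite{BV} concern one operator or commuting operators. These methods do not apply to a simple algebra, such as an irrational rotation algebra.

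We show here that commutativity is not needed. Let $\cJ$ have non-trivial Boyd indices. {\em If two tuples are equal modulo $\cJ$, have finite modulus and generate finite von~Neumann algebras, then their $\cJ$-absolutely continuous parts are unitarily equivalent, and all generalized wave operators exist strongly and coincide.} Simple examples show that none of the three hypotheses, on the ideal, on the modulus and on the von~Neumann algebras, can be omitted. For algebras of polynomial growth we obtain a statement with no hypothesis on the representations. {\em If a $*$-algebra has growth $O(R^d)$, $d>1$, then any two of its representations which are equal modulo $\cC_d^-$ have unitarily equivalent absolutely continuous parts.} Voiculescu's theorem is the case of a polynomial algebra. What replaces the centre in the proof is a von~Neumann algebra ``at infinity'', into which the commutant modulo $\cJ$ maps. Finiteness of the modulus forces this algebra to be finite, and its trace is then used to identify it with the commutant of the absolutely continuous part.

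Four sections follow. Section~\ref{sec2} collects the facts we use about ideals, the modulus and von~Neumann algebras. Section~\ref{sec3} concerns arbitrary tuples of finite modulus. There we construct the algebra at infinity, show that the class of the identity in $K_0$ has infinite order when the modulus is non-zero, and prove that the absolutely continuous part is hyperfinite. The last fact is in the spirit of Connes' theorem on finitely summable unbounded Fredholm modules \cite{Co89}, though no Fredholm module is assumed. Section~\ref{sec4} contains the wave operators, the Kato--Rosenblum theorem with its converse, and the direct summand of $K_0$; we do not compute the complementary summand. Section~\ref{sec5} treats algebras of polynomial growth. As an example, the representations of a simple noncommutative $d$-torus are classified modulo $\cC_d^-$ by one number in $[0,\infty]$.

\section{Preliminaries}
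\label{sec2}

\noindent
{\bf 2.1.} Hilbert spaces are separable, and $\cB(\cH)$ and $\cR$ denote the bounded and the finite rank operators. Weak and strong convergence of operators refer to the operator topologies. Let $\tau=(T_j)_{1\le j\le n}$ be an $n$-tuple of bounded Hermitian operators on $\cH$. We write $(\tau)'$ for its commutant and $(\tau)''$ for the von~Neumann algebra it generates. For a normed ideal $(\cJ,|\ |_\cJ)$, the commutant modulo $\cJ$ is the $*$-algebra
\[
\cE=\cE(\tau;\cJ)=\{X\in\cB(\cH)\mid [T_j,X]\in\cJ,\ 1\le j\le n\}.
\]
We write $\tau\equiv\tau'$ if $T_j-T_j'\in\cJ$ for all $j$. In that case $\cE(\tau;\cJ)=\cE(\tau';\cJ)$.

\para{2.2.} The norm $|K|_\cJ$ depends only on the singular values $s_1\ge s_2\ge\dots$ of $K$ and is monotone for weak majorization \cite{GK}. Put
\[
\alpha_m=\inf_{K\ne0}\frac{|K\otimes I_m|_\cJ}{|K|_\cJ},\qquad
\beta_m=\sup_{K\ne0}\frac{|K\otimes I_m|_\cJ}{|K|_\cJ}.
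\]
{\em Except in Remark~$4.1$, we assume that $\cR$ is dense in $\cJ$ and that}
\begin{equation}\label{boyd}
\alpha_m\to\infty,\qquad \beta_m/m\to0 .
\end{equation}
Condition \eqref{boyd} says that the Boyd indices of $\cJ$ are non-trivial.

The main example is $\cC_p^-$, $1<p<\infty$, with $|K|_p^-=\sum_j s_jj^{-1+1/p}$. If $\nu_K(s)$ is the number of singular values greater than $s$, then
\[
\int_0^\infty\nu_K(s)^{1/p}\,ds\le|K|_p^-\le p\int_0^\infty\nu_K(s)^{1/p}\,ds .
\]
This gives \eqref{boyd}. It also gives $|K|_p^-\le p\|K\|(\operatorname{rank}K)^{1/p}$ and, by Minkowski's inequality,
\begin{equation}\label{lower}
\sum_i(|K_i|_p^-)^p\le p^p\,(|{\textstyle\bigoplus_i}K_i|_p^-)^p .
\end{equation}

\para{2.3.} The dual of $\cJ$ is an ideal $\cJ^*$, the pairing being $\Tr(YK)$. Every $Y\in\cJ^*$ is compact, because a partial isometry of rank $m$ has norm $O(\beta_m)=o(m)$ in $\cJ$. We shall use two facts about a fixed $K\in\cJ$.
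\begin{itemize}
\item[(a)] If $b_m=b_m^*\to0$ strongly, then $|b_mK|_\cJ\to0$ and $|Kb_m|_\cJ\to0$.
\item[(b)] If $u_m\to0$ weakly and $(v_m)$ is bounded, then $v_mKu_m$ and $u_mKv_m$ tend to $0$ in the weak topology of the Banach space $\cJ$.
\end{itemize}
In both it suffices to take $K\in\cR$. Then (a) is clear, and (b) follows from $\|Ku_mY\|\to0$ and $\|Yu_mK\|\to0$ for compact $Y$.

\para{2.4.} The modulus $k_\cJ(\tau)$ is the smallest value of
\[
\liminf_{m\to\infty}\ \max_j|[T_j,A_m]|_\cJ
\]
over sequences of finite rank operators $0\le A_m\le I$ tending strongly to $I$ (see \cite{V79}, \cite{V18}). We write $k_p^-$ when $\cJ=\cC_p^-$. The modulus is the same for $\tau\equiv\tau'$ and is $0$ in finite dimension. It does not increase under restriction to a reducing subspace, and it is subadditive for direct sums. Averaging $A_m$ over the unitary group of ${\mathbb C}^r$, as in \cite{V21}, gives
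\begin{equation}\label{ampl}
k_\cJ(\tau\otimes I_r)\ge\alpha_rk_\cJ(\tau).
\end{equation}
Replacing $A_m$ by its block-diagonal part and using \eqref{lower} gives, for finite direct sums,
\begin{equation}\label{super}
\sum_ik_p^-(\tau_i)^p\le np^p\,k_p^-({\textstyle\bigoplus_i}\tau_i)^p .
\end{equation}
We say that $\tau$ has {\em $\sigma$-finite modulus} if it is a direct sum of tuples of finite modulus.

\para{2.5.} There is a largest reducing subspace $\cH_s$ on which $\tau$ has modulus $0$ (\cite{V79}, \cite[Section~6]{V18}). Its orthogonal complement $\cH_{ac}$ is the {\em $\cJ$-absolutely continuous subspace}. The projections onto these subspaces are denoted by $E_s$ and $E_{ac}$, and we put $\tau_{ac}=\tau\mid\cH_{ac}$. The two projections are central in $(\tau)'$, and the decomposition is compatible with direct sums and with restriction to reducing subspaces. We identify $(\tau_{ac})'$ with $(\tau)'E_{ac}\subset\cE$. For a commuting $n$-tuple and $\cJ=\cC_n^-$, the space $\cH_{ac}$ is the Lebesgue absolutely continuous subspace.

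\para{2.6.} For von~Neumann algebras we refer to \cite{Ta}. Recall that an algebra is injective if and only if its commutant is, and that on a separable space injective means hyperfinite \cite{Co76}. We also need the following.
\begin{itemize}
\item[(a)] (Haagerup \cite[Lemma~2.2]{Ha}.) $N$ is finite and injective if and only if $\|\sum_{i=1}^r zu_i\otimes\overline{zu_i}\|=r$ for all unitaries $u_1,\dots,u_r\in N$ and all non-zero central projections $z$.
\item[(b)] If $N\subset\cB(\cH)$ and $N'$ are both finite and $\tr$ is a faithful normal tracial state on $N$, there are central projections $z_r\uparrow I$ such that the $N$-module $z_r\cH$ embeds in $L^2(N,\tr)^r$. Indeed, the centre-valued dimension of $\cH$ over $N$ is finite almost everywhere, and $z_r$ corresponds to the set where it is at most $r$.
\item[(c)] A finite von~Neumann algebra on $\cH$ without minimal projections contains a sequence of unitaries tending weakly to $0$, for instance the powers of a Haar unitary.
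\end{itemize}

\para{2.7.} Let $A$ be a unital $C^*$-algebra generated by a Hermitian tuple $x$. Representations are unital, and we call one {\em essential} if its range contains no non-zero compact operator. Voiculescu's absorption theorem \cite[Section~2]{V79} states that if $\pi$ is faithful and essential and $k_\cJ(\rho(x))=0$, then $\pi(x)\oplus\rho(x)$ is unitarily equivalent to $\pi(x)$ modulo $\cJ$. It is needed only for the converse statements.

\section{Results in the case of finite modulus}
\label{sec3}

Assume that $k=k_\cJ(\tau)<\infty$. We call {\em flux} a functional on $\cE$ which vanishes on $\cR$ and has the form
\[
\Phi(X)=\Tr(\rho X)+\sum_j\Tr(Y_j[T_j,X]),\qquad \rho\in\cC_1,\ Y_j\in\cJ^* .
\]
The pairs $(\rho,Y)$ which occur are those used by Voiculescu in his dual description of the modulus \cite{V90}; they also appear in \cite[Proposition~5.2]{V16}. The fluxes form a vector space. By the Leibniz rule and the inclusion $\cJ^*\cJ\subset\cC_1$, if $\Phi$ is a flux and $Z\in\cE$, then $X\mapsto\Phi(ZX)$ and $X\mapsto\Phi(XZ)$ are fluxes.

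\para{Lemma 3.1.} {\em Let $\Phi$ be a flux as above and put $y=\sum_j|Y_j|_{\cJ^*}$. Then $|\Phi(X)|\le ky\|X\|$ for $X\in\cE$. If $V_1,\dots,V_r\in\cE$ and $\sum_iV_iV_i^*\le I$, then}
\begin{equation}\label{row}
\Big|\Phi\Big(\frac1r\sum_iV_i^*V_i\Big)\Big|\le\frac{ky}{\alpha_r}.
\end{equation}

\pf Choose $A_m$ as in 2.4 with $\max_j|[T_j,A_m]|_\cJ\to k$. For $X,Z\in\cE$ we have $\Phi(XZ)=\Phi(X(I-A_m)Z)$. Expand the commutators on the right. By 2.3(a) all terms containing the factor $I-A_m$ tend to $0$, so
\[
\Phi(XZ)=-\lim_{m\to\infty}\sum_j\Tr(Y_jX[T_j,A_m]Z).
\]
Taking $Z=I$ gives the first assertion.

The row $V=(V_1,\dots,V_r)$ is a contraction from $\cH^r$ to $\cH$. For $K\in\cJ$, the average of $V^*KV$ over the unitary group of ${\mathbb C}^r$ is $(\frac1r\sum_iV_i^*KV_i)\otimes I_r$. Hence
\[
\Big|\frac1r\sum_iV_i^*KV_i\Big|_\cJ\le\frac{|K|_\cJ}{\alpha_r}.
\]
Applying this to $K=[T_j,A_m]$ in the formula for $\Phi(V_i^*V_i)$ gives \eqref{row}.\qed

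\bigskip
Thus fluxes extend to the $C^*$-algebra $\overline\cE$, the operator norm closure of $\cE$. Their annihilator in the bidual $\overline\cE^{\,**}$ is a $\sigma$-weakly closed two-sided ideal. Let $\cW$ be the complementary direct summand, and let
\[
\psi:\cE\to\cW
\]
be the natural $*$-homomorphism. The range of $\psi$ is $\sigma$-weakly dense, and the fluxes form a norm dense subspace of the predual of $\cW$. This is the algebra at infinity mentioned in the introduction.

\para{Lemma 3.2.} {\em Suppose that $Z_m\in\cE$, that $Z_m\to Z$ weakly, and that each $[T_j,Z_m]$ tends to $0$ in the weak topology of the Banach space $\cJ$. Then $Z\in(\tau)'$ and $\psi(Z_m)\to\psi(Z)$ $\sigma$-weakly.}

\pf Clearly $[T_j,Z]=0$. For every flux we have $\Phi(Z_m)\to\Tr(\rho Z)=\Phi(Z)$. The sequence $\psi(Z_m)$ is bounded and the fluxes are dense in the predual, so the assertion follows.\qed

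\para{Theorem 3.1.} {\em The von~Neumann algebra $\cW$ is finite. The restriction of $\psi$ to $(\tau)'$ is normal and its kernel is $(\tau)'E_s$. In particular $\psi$ is a normal unital embedding of $(\tau_{ac})'$ into $\cW$.}

\pf Let $z$ be the central projection of the properly infinite part of $\cW$. For each $r$ there are $v_1,\dots,v_r\in\cW$ with $v_i^*v_i=z$ and $\sum_iv_iv_i^*\le z$. By Kaplansky's density theorem, applied to $r\times r$ matrices over $\cE\subset\overline\cE^{\,**}$, the row $(v_i)$ is a $*$-strong limit of contractive rows over $\cE$. So \eqref{row} gives $|\Phi(z)|\le ky/\alpha_r$ for every flux. Letting $r\to\infty$ we get $z=0$.

On $(\tau)'$ a flux equals $\Tr(\rho\,\cdot)$, so $\psi$ is normal there. To identify the kernel it suffices to show that a projection $P\in(\tau)'$ satisfies $\psi(P)=0$ if and only if $k_\cJ(\tau\mid P\cH)=0$.

If this modulus is $0$, there are $A_m\in\cR$ with $A_m\to P$ strongly and $|[T_j,A_m]|_\cJ\to0$. Then $\Phi(P)=\Phi(P-A_m)\to0$ for every flux, so $\psi(P)=0$.

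Conversely, let $\psi(P)=0$. Give $\cB(\cH)\times\cJ^n$ the product of the $\sigma$-strong topology and the norm topology. A continuous linear functional which vanishes on the subspace
\[
\{(R,([T_j,R])_j)\mid R\in\cR\}
\]
defines a flux, and therefore vanishes at $(P,0)$. Thus $(P,0)$ is in the closure of this subspace. The same holds for the $\sigma$-strong$^*$ topology, which has the same continuous functionals. After taking real parts and compressing by $P$, we obtain a net of Hermitian finite rank operators $R_\iota=PR_\iota P$ with $R_\iota\to P$ strongly and $|[T_j,R_\iota]|_\cJ\to0$.

Choose $g\in C_c^\infty({\mathbb R})$ with $0\le g\le1$, $g(0)=0$ and $g(1)=1$. The $g(R_\iota)$ are finite rank positive contractions on $P\cH$. They tend strongly to $P$, since $g$ is strongly continuous on Hermitian operators. From $|[T_j,e^{isR}]|_\cJ\le|s|\,|[T_j,R]|_\cJ$ and Fourier inversion we get $|[T_j,g(R_\iota)]|_\cJ\to0$. The strong topology is metrizable on bounded sets, so we can extract a sequence, and $k_\cJ(\tau\mid P\cH)=0$.\qed

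\para{Corollary 3.1.} {\em If $0<k_\cJ(\tau)<\infty$, then $\cE(\tau;\cJ)$ has a tracial state, and $[I]_0$ has infinite order in $K_0(\cE(\tau;\cJ))$. If $k_\cJ(\tau)<\infty$ and $C^*(\tau,I)$ contains no non-zero compact operator, then $[I]_0=0$ if and only if $k_\cJ(\tau)=0$.}

\pf If $0<k<\infty$, then $\cW\ne0$, and we compose $\psi$ with a tracial state of $\cW$. If $k=0$ and there are no compact operators in $C^*(\tau,I)$, then by 2.7 the tuples $\tau\oplus\tau$ and $\tau$ are unitarily equivalent modulo $\cJ$. Hence $2[I]_0=[I]_0$.\qed

\bigskip
The next lemma is a form of Boyd's interpolation theorem. We include the short proof.

\para{Lemma 3.3.} {\em Let $\Theta$ be a linear map which is contractive on $\cB(\cH)$ and on $\cC_1$, and has norm at most $m^{-3/2}$ on $\cC_2$. Then its norm on $\cJ$ is at most $\beta_m/m+1/\alpha_m$.}

\pf Write $\|\ \|_{(t)}$ for the sum of the $t$ largest singular values. Let $K\in\cJ$ have singular values $s_j$, fix $t$, and put $c=s_{\lceil t/m\rceil}$. Using the Schmidt expansion, write $K=K_1+K_2+K_3$, where $K_1$ has the coefficients $(s_j-c)_+$, $K_2$ has the coefficients $\min(s_j,c)$ for $j\le tm$, and $K_3$ has the coefficients $s_j$ for $j>tm$. Then
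\[
\begin{aligned}
\|\Theta K\|_{(t)}&\le|K_1|_1+\sqrt t\,m^{-3/2}c\sqrt{tm}+ts_{tm}\\
&=\frac1m\|K\otimes I_m\|_{(t)}+ts_{tm}\le\frac1m\|K\otimes I_m\|_{(t)}+\|K'\|_{(t)},
\end{aligned}
\]
where $K'$ has singular values $s_m,s_{2m},\dots$. The singular values of $K'\otimes I_m$ are dominated by those of $K$, so $|K'|_\cJ\le|K|_\cJ/\alpha_m$. The lemma follows by weak majorization.\qed

\para{Theorem 3.2.} {\em If $k_\cJ(\tau)<\infty$, then $(\tau_{ac})'$ is finite and hyperfinite. If $\tau$ has $\sigma$-finite modulus, then $(\tau_{ac})''$ is semifinite and hyperfinite. In particular, a tuple which generates a factor of type~{\rm III}, or a factor which is not hyperfinite, has modulus $0$ or $\infty$.}

\pf Let $k_\cJ(\tau)<\infty$ and suppose that the first assertion fails. By 2.6(a) there are a non-zero central projection $z\in(\tau_{ac})'$ and unitaries $u_1,\dots,u_r$ on $z\cH$, commuting with $\tau$, such that
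\[
\Theta(K)=\frac1r\sum_iu_iKu_i^*
\]
has norm less than $1$ on $\cC_2(z\cH)$. By Lemma~3.3 and \eqref{boyd}, some power $\Theta^l$ has norm at most $1/2$ on $\cJ$. If $(A_m)$ is a sequence as in 2.4 on $z\cH$, then so is $(\Theta^l(A_m))$, and $[T_j,\Theta^l(A_m)]=\Theta^l([T_j,A_m])$. So the finite number $k_\cJ(\tau\mid z\cH)$ is at most half of itself, and hence is $0$. This contradicts $0\ne z\le E_{ac}$.

If the modulus is $\sigma$-finite, write $\tau_{ac}=\bigoplus_i\tau_i$ with each $\tau_i$ of finite modulus. By the first part, $(\tau_i)''$ is semifinite and injective. It is isomorphic to $(\tau_{ac})''z_i$, where $z_i$ is the central support of the $i$-th summand. Since $\bigvee_i z_i=E_{ac}$, the second assertion follows. For a factor, $E_{ac}$ is $0$ or $I$, which gives the last one.\qed

\section{Results in the case of a finite von~Neumann algebra}
\label{sec4}

We say that $\tau$ is of {\em finite type} (relative to $\cJ$) if it has $\sigma$-finite modulus and $(\tau_{ac})''$ is finite. This holds, in particular, if $k_\cJ(\tau)<\infty$ and $\tau$ generates a finite von~Neumann algebra. The direct sum of two tuples of finite type is of finite type, and so is the restriction of such a tuple to a reducing subspace.

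If $\tau$ is of finite type, neither $(\tau_{ac})''$ nor $(\tau_{ac})'$ has a minimal projection. Otherwise $(\tau_{ac})''$ would have a direct summand which is a finite factor of type~I. Then $\cH_{ac}$ would contain a non-zero finite-dimensional reducing subspace, on which the modulus is $0$.

Let $N$ be a von~Neumann algebra on $\cH$ with a faithful normal tracial state $\tr$. Call a bounded sequence $(\zeta_m)$ in $\cH$ {\em equi-integrable} if $f_m\zeta_m\to0$ for every sequence of projections $f_m\in N$ with $\tr f_m\to0$. We shall show that an element of $\cE$ differs from an element of the commutant by an operator which is compact on such sequences. This kind of compactness has been used, for other purposes, by Ozawa \cite{Oz} and by Ding, Kunnawalkam Elayavalli and Peterson \cite{DKP}. The finiteness of $(\tau_{ac})''$ enters through the following lemma.

\para{Lemma 4.1.} {\em Assume that $N'$ is finite. If $(\zeta_m)$ is equi-integrable and $\delta>0$, there are vectors $\eta_1,\dots,\eta_r\in\cH$ and contractions $v_{m,i}\in N$ such that}
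\[
\limsup_{m\to\infty}\Big\|\zeta_m-\sum_{i=1}^rv_{m,i}\eta_i\Big\|\le\delta .
\]

\pf We may assume $\|\zeta_m\|\le1$. By equi-integrability there is $\varepsilon>0$ such that, for all large $m$, we have $\|f\zeta_m\|\le\delta$ for every projection $f\in N$ with $\tr f\le2\varepsilon$. Using 2.6(b), choose $r$ with $\tr(I-z_r)\le\varepsilon$ and regard $z_r\cH$ as a submodule of $L^2(N)^r$. Put $c=\varepsilon^{-1/2}$. Let $\eta_i$ be the projection onto $z_r\cH$ of the vector whose $i$-th component is $c1$ and whose other components are $0$.

Write $z_r\zeta_m=(\zeta_m^1,\dots,\zeta_m^r)$, the components being operators affiliated with $N$. Let $f_m^i$ be the spectral projection of $\zeta_m^i(\zeta_m^i)^*$ for $(c^2,\infty)$, and put $f_m=(I-z_r)\vee\bigvee_if_m^i$. Since $\tr f_m^i\le\|\zeta_m^i\|_2^2/c^2$, we have $\tr f_m\le2\varepsilon$. Moreover $(I-f_m)\zeta_m^i=cv_{m,i}$ for a contraction $v_{m,i}\in N$. The projection onto $z_r\cH$ commutes with $N$, so $(I-f_m)\zeta_m=\sum_iv_{m,i}\eta_i$. Finally $\|f_m\zeta_m\|\le\delta$ for large $m$.\qed

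\para{Proposition 4.1.} {\em Assume that $k_\cJ(\tau)<\infty$ and that $(\tau_{ac})''$ is finite. For each $X\in\cE$ there is a unique $\Psi(X)\in(\tau_{ac})'$ with $\psi(\Psi(X))=\psi(X)$. If $\xi\in\cH_{ac}$ and $a_m\in(\tau)''$ are unitaries such that $a_m\xi\to0$ weakly, then}
\[
\|(X-\Psi(X))a_m\xi\|\to0 .
\]

\pf Put $N=(\tau_{ac})'$. We may assume $N\ne0$, since otherwise $\cW=0$. By Theorem~3.1, $\cW$ is finite and $\psi$ embeds $N$ normally, which gives uniqueness. The normal tracial states of $\cW$ separate its positive elements and $N$ is countably decomposable. Hence a countable convex combination of them is a normal tracial state $t$ for which $\tr=t\circ\psi$ is faithful on $N$.

Let $X\in\cE$. The $t$-preserving conditional expectation, taken on the support of $t$, gives $X'\in N$ with $t(\psi(b(X-X')))=0$ for all $b\in N$. Replacing $X$ by $X-X'$, we may assume
\begin{equation}\label{orth}
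t(\psi(bX))=0,\qquad b\in N .
\end{equation}
We must show that $\psi(X)=0$ and $Xa_m\xi\to0$. In the first three steps, $(u_m)$ is any sequence in $N$ tending weakly to $0$, and $\xi$ is any vector in $\cH_{ac}$.

\smallskip
{\em Step 1: $E_sXu_m\xi\to0$, and $(E_{ac}Xu_m\xi)$ is equi-integrable.} Let $f_m\in N$ be projections with $\tr f_m\to0$, or else let $f_m=E_s$ for all $m$. Put $Z_m=u_m^*X^*f_mXu_m$. We have
\[
[T_j,Z_m]=u_m^*[T_j,X^*]f_mXu_m+u_m^*X^*f_m[T_j,X]u_m ,
\]
which tends weakly to $0$ in $\cJ$ by 2.3(b). Since $t$ is a trace,
\[
t(\psi(Z_m))\le\|Xu_m\|^2\,t(\psi(f_m))\to0 .
\]
By Lemma~3.2, every weak limit of a subsequence of $(Z_m)$ is a positive element of $N$ of trace $0$. Therefore $Z_m\to0$ weakly, and $\|f_mXu_m\xi\|^2=\langle Z_m\xi,\xi\rangle\to0$.

\smallskip
{\em Step 2: $v_m^*Xu_m\to0$ weakly for every bounded sequence $(v_m)$ in $N$.} The commutators $v_m^*[T_j,X]u_m$ tend weakly to $0$ in $\cJ$. Let $Z$ be the weak limit of a subsequence of $(v_m^*Xu_m)$. By Lemma~3.2 we have $Z\in N$ and, along that subsequence,
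\[
\tr(Z^*Z)=\lim t(\psi(Z^*v_m^*Xu_m))=\lim t(\psi(u_mZ^*v_m^*X))=0 ,
\]
the last equality by \eqref{orth}. So $Z=0$.

\smallskip
{\em Step 3: $Xu_m\xi\to0$.} Put $\zeta_m=E_{ac}Xu_m\xi$ and let $\delta>0$. The commutant of $N$ on $\cH_{ac}$ is finite by hypothesis. So by Step~1 we may apply Lemma~4.1 to $(\zeta_m)$. By Step~2,
\[
\Big\langle\zeta_m,\sum_iv_{m,i}\eta_i\Big\rangle=\sum_i\langle v_{m,i}^*Xu_m\xi,\eta_i\rangle\to0 .
\]
It follows that $\limsup\|\zeta_m\|\le\delta$. Thus $\zeta_m\to0$, and the singular component of $Xu_m\xi$ tends to $0$ by Step~1.

\smallskip
{\em Step 4: $\psi(X)=0$.} By 2.6(c) we can choose the $u_m$ to be unitaries of $N$. By Step~3 the operators $u_m^*X^*Xu_m$ tend weakly to $0$, and by 2.3(b) their commutators with the $T_j$ tend weakly to $0$ in $\cJ$. Lemma~3.2 shows that
\[
\psi(u_m)^*\psi(X^*X)\psi(u_m)\to0
\]
$\sigma$-weakly. The $\psi(u_m)$ are unitaries of $\cW$. So every normal trace of $\cW$ vanishes on $\psi(X^*X)$, and $\psi(X)=0$.

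\smallskip
{\em Step 5: $Xa_m\xi\to0$.} The sequence $(a_m\xi)$ lies in $\cH_{ac}$ and is equi-integrable, because $\|fa_m\xi\|=\|f\xi\|$ for $f\in N$. Apply Lemma~4.1 to it. Any subsequence has a further subsequence along which each $v_{m,i}$ converges weakly, say to $v_i$. Since $a_m\xi\to0$ weakly, $\|\sum_iv_i\eta_i\|\le\delta$. By Step~3, $X(v_{m,i}-v_i)\eta_i\to0$. Hence $\limsup\|Xa_m\xi\|\le2\delta\|X\|$ along the subsequence, and $\delta$ is arbitrary.\qed

\para{Theorem 4.1.} {\em Let $\tau$ be of finite type. There is a $*$-homomorphism
\[
\Psi=\Psi_\tau:\cE(\tau;\cJ)\to(\tau_{ac})'
\]
such that $\Psi(b)=bE_{ac}$ for $b\in(\tau)'$, and such that
\begin{equation}\label{wave}
\lim_{m\to\infty}\|a_m^*Xa_m\xi-\Psi(X)\xi\|=0
\end{equation}
whenever $X\in\cE(\tau;\cJ)$, $\xi\in\cH_{ac}$, and $a_m\in(\tau)''$ are unitaries with $a_m\xi\to0$ weakly.}

\pf When the modulus is finite, this follows from Proposition~4.1, because $\Psi(X)$ commutes with $a_m$.

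In general, choose projections $P_l\uparrow I$ in $(\tau)'$ such that $\tau\mid P_l\cH$ has finite modulus. Let $\psi_l$ and $\Psi_l$ be the corresponding maps. Fix $X$, $\xi$ and $(a_m)$ as in the statement. For each $l$ the vector $\xi_l=P_l\xi$ also satisfies $a_m\xi_l\to0$ weakly. For $q\ge l$ put $Z_q=P_lX^*(I-P_q)XP_l$. By the case of finite modulus, as $m\to\infty$ we have
\[
a_m^*P_qXa_m\xi_l\to\Psi_q(P_qXP_q)\xi_l,\qquad
\|(I-P_q)Xa_m\xi_l\|^2\to\langle\Psi_l(Z_q)\xi_l,\xi_l\rangle .
\]
As $q\to\infty$, the operators $Z_q$ tend strongly to $0$, and $|[T_j,Z_q]|_\cJ\to0$ by 2.3(a). So $\psi_l(Z_q)\to0$ $\sigma$-weakly, by Lemma~3.2. As $\psi_l$ is a normal embedding on the range of $\Psi_l$, we get $\Psi_l(Z_q)\to0$ weakly. It follows that the two limits in
\[
\lim_{m\to\infty}a_m^*Xa_m\xi_l=\lim_{q\to\infty}\Psi_q(P_qXP_q)\xi_l
\]
exist in norm and are equal. All the operators involved have norm at most $\|X\|$, so the same holds with $\xi$ in place of $\xi_l$.

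By 2.6(c) there are unitaries $a_m\in(\tau)''$ with $a_mE_{ac}\to0$ weakly. With this choice, we see that $\Psi_q(P_qXP_q)$ converges strongly to an element $\Psi(X)$ of $(\tau_{ac})'$. Then \eqref{wave} holds for all $\xi$ and $(a_m)$ as in the statement. Since $\Psi(X)$ is the strong limit of $a_m^*Xa_mE_{ac}$ and leaves $\cH_{ac}$ invariant, $\Psi$ is a $*$-homomorphism, and $\Psi(b)=bE_{ac}$ for $b\in(\tau)'$.\qed

\bigskip
We can now prove the Kato--Rosenblum theorem.

\para{Theorem 4.2.} {\em Let $\tau\equiv\tau'$ be two tuples of finite type. There is a partial isometry $W$ with initial space $\cH_{ac}(\tau)$ and final space $\cH_{ac}(\tau')$ such that
\[
WT_j=T_j'W,\qquad1\le j\le n .
\]
Thus $\tau_{ac}$ and $\tau'_{ac}$ are unitarily equivalent. If $\xi\in\cH_{ac}(\tau)$, if $a_m\oplus a_m'$ are unitaries in $(\tau\oplus\tau')''$, and if $a_m\xi\to0$ weakly, then $(a_m')^*a_m\xi\to W\xi$ in norm. In particular,
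\[
\lim_{s\to\pm\infty}e^{ish(\tau')}e^{-ish(\tau)}\xi=W\xi
\]
for every self-adjoint noncommutative polynomial $h$ and every $\xi\in\cH_{ac}(\tau)$ whose spectral measure for $h(\tau)$ is Lebesgue absolutely continuous.}

\pf The tuple $\sigma=\tau\oplus\tau'$ is of finite type, and the operator $V(\xi,\eta)=(0,\xi)$ belongs to $\cE(\sigma;\cJ)$. The projections $V^*V=I\oplus0$ and $VV^*=0\oplus I$ commute with $\sigma$. So $\Psi_\sigma(V)$ is a partial isometry in $(\sigma)'$ with initial projection $E_{ac}(\tau)\oplus0$ and final projection $0\oplus E_{ac}(\tau')$. Define $W$ by $\Psi_\sigma(V)(\xi,\eta)=(0,W\xi)$. The limit formula is \eqref{wave} for $V$. The last assertion follows from it by the Riemann--Lebesgue lemma.\qed

\para{Corollary 4.1.} {\em If $\tau$ is of finite type, then $K_0((\tau_{ac})')$ is a direct summand of $K_0(\cE(\tau;\cJ))$, with retraction $K_0(\Psi_\tau)$. The summand and the projection onto it do not change if $\tau$ is replaced by a tuple $\tau'\equiv\tau$ of finite type.}

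\pf The inclusion $(\tau_{ac})'\subset\cE$ is a right inverse of $\Psi_\tau$. The operator $W$ belongs to $\cE$, since $[W,T_j]=(T_j'-T_j)W$. It conjugates $(\tau_{ac})'$ onto $(\tau_{ac}')'$, and this conjugation preserves classes in $K_0(\cE)$. By \eqref{wave} we have $\Psi_\sigma(X\oplus X')=\Psi_\tau(X)\oplus\Psi_{\tau'}(X')$. Applying $\Psi_\sigma$ to the identity $0\oplus X=V(X\oplus0)V^*$ gives $\Psi_{\tau'}(X)=W\Psi_\tau(X)W^*$. The assertion follows.\qed

\bigskip
The next corollary is the counterpart of the classification of Hermitian operators modulo the trace-class by Carey and Pincus \cite{CP}.

\para{Corollary 4.2.} {\em Let $\pi$ and $\pi'$ be faithful essential representations of a unital $C^*$-algebra generated by a Hermitian tuple $x$. Assume that $\pi(x)$ and $\pi'(x)$ are of finite type. They are unitarily equivalent modulo $\cJ$ if and only if their absolutely continuous parts are unitarily equivalent.}

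\pf Necessity is Theorem~4.2. Conversely, let $\pi_s$ and $\pi_s'$ be the singular parts. If the absolutely continuous parts are unitarily equivalent, so are $\pi\oplus\pi_s'$ and $\pi'\oplus\pi_s$. By 2.7 these are unitarily equivalent modulo $\cJ$ to $\pi$ and $\pi'$ respectively.\qed

\para{Remark 4.1.} None of the hypotheses of Theorem~4.2 can be omitted. In the examples, a unitary stands for its real and imaginary parts.

(a) Let $L$ be the regular representation of the free group on two generators. It is a factor representation with $0<k_\infty^-(L)<\infty$, where $\cC_\infty^-$ is the Macaev ideal \cite{V90}. So it is absolutely continuous for $\cC_p^-$, $1<p\le\infty$. Send each vertex of the Cayley tree, other than the identity, to the edge leading from it towards the identity. As in \cite{PV}, this shows that $L$ is unitarily equivalent to $L\oplus L\oplus1$ modulo finite rank operators. Both representations generate finite algebras, but $L$ and $L\oplus L$ are not unitarily equivalent. For $p<\infty$ the hypothesis which fails is $\sigma$-finiteness of the modulus. For $p=\infty$ it is $\alpha_m\to\infty$, and Theorem~3.2 fails as well.

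(b) Let $\tau$ be given by the $d$ shifts on $\ell^2({\mathbb Z}^d)$, $d\ge2$, so that $0<k_d^-(\tau)<\infty$ by \cite{V79}. Let $P$ be the projection onto a basis vector. The tuples $(\tau,0)$ and $(\tau,P)$ are both $\cC_d^-$-absolutely continuous and differ by a rank one operator. The first is commutative and the second is irreducible. So the von~Neumann algebras cannot be arbitrary. We do not know whether it is enough to exclude irreducible summands.

(c) The condition $\beta_m/m\to0$ excludes the trace-class. There the two classical wave operators are in general different.

\section{Results in the case of algebras of polynomial growth}
\label{sec5}

Let $A$ be a unital $C^*$-algebra generated by a Hermitian tuple $x=(x_j)_{1\le j\le n}$, and let $V_R$ be the span of the monomials in $x$ of degree at most $R$. We assume that, for some real $d>1$,
\begin{equation}\label{growth}
\dim V_R\le CR^d,\qquad R\ge1,
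\end{equation}
and we take $\cJ=\cC_d^-$. Any two bounded representations of a $*$-algebra with this growth factor through such an $A$, namely the $C^*$-algebra generated by their direct sum. For a representation $\pi$ of $A$ we write $\pi_{ac}$ for its restriction to $\cH_{ac}(\pi(x))$.

\para{Theorem 5.1.} {\em Assume \eqref{growth}.

{\rm(a)} For every representation $\pi$ of $A$, the tuple $\pi(x)$ is of finite type.

{\rm(b)} There is a tracial positive functional $\lambda$ on $A$, possibly $0$, with GNS representation $\pi_\lambda$, such that for every $\pi$ the representation $\pi_{ac}$ is the largest subrepresentation of $\pi$ contained in a multiple of $\pi_\lambda$. The algebra $\pi_\lambda(A)''$ is hyperfinite.

{\rm(c)} If $\pi(x)$ and $\pi'(x)$ are unitarily equivalent modulo $\cC_d^-$, then $\pi_{ac}$ and $\pi_{ac}'$ are unitarily equivalent. The converse holds if $\pi$ and $\pi'$ are faithful and essential.

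{\rm(d)} For every $\pi$, the group $K_0(\pi_{ac}(A)')$ is a canonical direct summand of $K_0(\cE(\pi(x);\cC_d^-))$.}

\pf We first bound the modulus of cyclic representations, by the filtration argument of \cite{V90}. Let $\pi$ have a cyclic vector $\xi$ and put $T_j=\pi(x_j)$. Let $Q_r$ be the projection onto $\pi(V_r)\xi$, and put $\Delta_r=Q_r-Q_{r-1}$. Then $Q_r\uparrow I$ and
\[
[T_j,Q_r]=\Delta_{r+1}T_j\Delta_r-\Delta_rT_j\Delta_{r+1}.
\]
For $A_R=\frac1R\sum_{r=R}^{2R-1}Q_r$, the commutator $[T_j,A_R]$ therefore has norm at most $2\|x_j\|/R$ and rank at most $C(2R)^d$. By 2.2,
\begin{equation}\label{cyc}
k_d^-(\pi(x))\le C_0:=4dC^{1/d}\max_j\|x_j\| .
\end{equation}

(a) Every representation is a direct sum of cyclic ones, so the modulus is $\sigma$-finite. Suppose that $\pi_0$ is a representation which generates a properly infinite von~Neumann algebra. Such an algebra has a cyclic vector. Indeed, if $S_i$ are isometries in it with orthogonal ranges and $(\xi_i)$ is dense in the unit sphere, then $\sum_i2^{-i}S_i\xi_i$ is cyclic. This applies also to $\pi_0\otimes I_r$ for every $r$. By \eqref{ampl} and \eqref{cyc},
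\[
\alpha_r\,k_d^-(\pi_0(x))\le C_0\qquad\text{for all }r,
\]
so $\pi_0$ is singular. Hence $\pi_{ac}(A)''$ has no properly infinite summand.

(b) Choose a maximal family $(\pi_i)$ of mutually disjoint, non-zero, cyclic, absolutely continuous representations. If the family is empty, take $\lambda=0$. A finite direct sum of disjoint cyclic representations is cyclic. So \eqref{super} and \eqref{cyc} give
\[
\sum_ik_d^-(\pi_i(x))^d\le nd^dC_0^d .
\]
Every term is positive, so the family is countable. The representation $\bigoplus_i\pi_i$ is absolutely continuous. By (a) and Theorem~3.2 it generates a finite hyperfinite algebra. Let $\lambda$ be the restriction to $A$ of a faithful normal tracial state of this algebra, so that $\pi_\lambda$ is quasi-equivalent to $\bigoplus_i\pi_i$.

By 2.5, a representation contained in a multiple of $\pi_\lambda$ is absolutely continuous. An absolutely continuous representation which is not so contained would have a non-zero cyclic subrepresentation disjoint from all the $\pi_i$, contrary to maximality.

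Parts (c) and (d) follow from (a), Theorem~4.2 and Corollaries~4.1 and~4.2.\qed

\para{Remark 5.1.} By (b), the representation $\pi_{ac}$ is determined by its centre-valued dimension over the finite algebra $\pi_\lambda(A)''$. This dimension plays the role of the multiplicity function, and $\lambda$ plays the role of Lebesgue measure. If the $x_j$ commute and $d=n$, then $\lambda$ is equivalent to Lebesgue measure on their joint spectrum. Theorem~4.1 and Corollary~4.1 then specialize to the strong wave operators of \cite{V81} and to the summand of \cite[Theorem~4.1]{V16}. Those are stated for $n\ge3$; the argument above makes no distinction between $n=2$ and $n\ge3$.

\bigskip
We end with an example in which the centre is trivial. Let $A_\theta$ be the noncommutative torus generated by unitaries $U_1,\dots,U_d$, $d\ge2$, with $U_jU_l=e^{2\pi i\theta_{jl}}U_lU_j$. Assume that $A_\theta$ is simple. It then has a unique tracial state \cite{Sl}, whose GNS representation $L_\theta$ generates a factor of type~${\rm II}_1$. For a representation $\pi$, let $\dim\pi\in[0,\infty]$ be the Murray--von~Neumann dimension of the largest subrepresentation of $\pi$ contained in a multiple of $L_\theta$. Every value occurs, and an irreducible representation has $\dim\pi=0$.

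\para{Corollary 5.1.} {\em Two representations $\pi,\pi'$ of a simple $A_\theta$ are unitarily equivalent modulo $\cC_d^-$ on the generators if and only if $\dim\pi=\dim\pi'$. If $0<\dim\pi<\infty$, then ${\mathbb R}$ is a canonical direct summand of $K_0$ of the commutant of $\pi$ modulo $\cC_d^-$.}

\pf The real and imaginary parts of the $U_j$ satisfy \eqref{growth}. Since $A_\theta$ is simple, unital and infinite-dimensional, all its non-zero representations are faithful and essential. By Theorem~5.1 and the uniqueness of the trace, it remains only to show that $\lambda\ne0$, that is, that $L_\theta$ is not singular. The statement about $K_0$ then follows because $\pi_{ac}(A_\theta)'$ is a factor of type~${\rm II}_1$.

The representation $L_\theta$ acts on $\ell^2({\mathbb Z}^d)$ by $U_j\delta_g=c_j(g)\delta_{g+e_j}$, with $|c_j(g)|=1$. Suppose that $(A_m)$ is as in 2.4 and $|[U_j,A_m]|_d^-\to0$. The diagonal unitaries $w_z\delta_g=z^g\delta_g$, $z\in{\mathbb T}^d$, satisfy $w_zU_jw_z^*=z_jU_j$. The diagonal part $D_m$ of $A_m$ is the average of $w_zA_mw_z^*$, so
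\[
|[U_j,D_m]|_d^-\le|[U_j,A_m]|_d^-\to0 .
\]
The $D_m$ are trace-class positive contractions tending strongly to $I$, and the singular values of $[U_j,D_m]$ do not depend on the $c_j(g)$. Approximating $D_m$ in trace norm by finite rank truncations, we would get modulus $0$ for the ordinary shifts on $\ell^2({\mathbb Z}^d)$. Their modulus is positive by \cite{V79}.\qed

\end{document}
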